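# The critical Liouville measure as a limit of subcritical measures, by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru, Powell and Sepúlveda proved that the Liouville measures of the planar Gaussian free field satisfy $\mu^\gamma/(2-\gamma)\to2\mu'$ in probability as $\gamma\uparrow2$. We give a short, self-contained proof. It applies dominated convergence to the quadratic variation of a symmetric difference quotient in $\gamma$, and it rests on one estimate for a single Brownian motion. The same estimate gives almost sure convergence.

## 1. Introduction

Let $D\subset\mathbb C$ be a domain with a finite Dirichlet Green function $G_D(x,y)\sim\log(1/|x-y|)$. This includes all bounded domains and all simply connected domains other than $\mathbb C$. Let $\Gamma$ be the zero-boundary Gaussian free field (GFF), with covariance $G_D$.

Fix a smooth probability density $\rho$ supported in the unit disc, and write $\Gamma_\delta(x)=\int\Gamma(x+\delta u)\rho(u)\,du$. The subcritical and critical Liouville measures on $D$ are
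$$
\mu^\gamma=\lim_{\delta\to0}\delta^{\gamma^2/2}e^{\gamma\Gamma_\delta}\,dx\quad(\gamma<2),\qquad 
\mu'=\lim_{\delta\to0}\Big(2\log\frac1\delta-\Gamma_\delta\Big)\delta^2e^{2\Gamma_\delta}\,dx. \tag{1}
$$
The limits hold in probability against test functions in $C_c(D)$.

**Theorem 1.** *For every bounded continuous $f:D\to\mathbb R$ that vanishes outside a bounded set,*
$$
\frac{\mu^\gamma(f)}{2-\gamma}\longrightarrow2\mu'(f)\qquad\text{in probability as }\gamma\uparrow2 .
$$
*In particular, if $D$ is bounded, then $\mu^\gamma/(2-\gamma)\to2\mu'$ in probability for the weak topology of finite measures.*

This is [APS, Theorem 1.1]. The function $f$ need not vanish near $\partial D$, and no regularity of $\partial D$ is assumed. For unbounded $D$ the total masses can be infinite, which is why $f$ has bounded support.

**Theorem 2.** *There are versions of the measures $\mu^\gamma$, $7/4\le\gamma<2$, with the following property. Almost surely, for all $f$ as in Theorem 1, the map $\gamma\mapsto\mu^\gamma(f)$ is continuous and $\mu^\gamma(f)/(2-\gamma)\to2\mu'(f)$ as $\gamma\uparrow2$.*

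### Previous work

The convergence was conjectured, up to the constant, by Duplantier, Rhodes, Sheffield and Vargas [DRSV]. Madaule [M] proved it for branching random walks. Aru, Powell and Sepúlveda [APS] adapted his argument to the GFF. They used first passage sets, an extended Seneta–Heyde theorem and uniform moment bounds. Powell [P2] extended the result to log-correlated fields in any dimension.

The simplest previous proof that I know is Lacoin's [L1], part of a unified treatment of several theorems on critical chaos. It truncates each point at a linear barrier and proves two-point estimates for the truncated densities. It then compares the truncated subcritical chaos with the truncated derivative martingale through conditional expectations. A separate estimate on the maximum removes the truncation. The decomposition theorem of [JSW] gives the result for the GFF, for test functions in $C_c(D)$.

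For branching Brownian motion, Chen and Pain [CP] recently proved almost sure convergence, using complex parameters and contour integrals.

### What is new

Let $M_t^\gamma$ be the martingale approximation of the chaos. We study
$$
Z_t^\varepsilon=\frac{M_t^{2-\varepsilon}-M_t^{2+\varepsilon}}{2\varepsilon}.
$$
As $\varepsilon\to0$, this tends to the derivative martingale. As $t\to\infty$, it tends to $M^{2-\varepsilon}/(2\varepsilon)$, because the supercritical term vanishes. The theorem, with its factor $2$, says that these two limits commute. We prove this by dominated convergence in the Itô isometry.

The proof is simpler than the earlier ones in three ways.

* It needs no two-point barrier estimate, no truncated measures, no Seneta–Heyde theorem, and no time scale depending on $\gamma$.
* One reflection-principle bound (Lemma 3) supplies the dominating function. It also gives the required control of the maximum in a few lines (Lemma 4).
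* The passage to the GFF, including the mass near $\partial D$, uses only the Markov property and a sign symmetry.

To my knowledge, Theorem 2 is also new for Liouville measures.

Several ingredients are borrowed. Linear barriers are classical in this subject [DRSV], and [L1] shows that they suffice for $L^2$ bounds. Martingale brackets are used for complex chaos in [L2]. Subtracting a reflected exponential is the method of images, familiar from killed branching Brownian motion [HHK]. Transferring results between fields that differ by a continuous function follows [JSW].

No theorem about multiplicative chaos is assumed. Section 2 proves the result for a stationary field, Section 3 transfers it to the GFF, and Section 4 proves Theorem 2. The appendix reproves the known fact that mollifier and martingale approximations define the same measures.

We use one standard fact about nonnegative random Radon measures $\xi_n$.

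**(F)** If $\xi_n(f)$ converges in probability for every $f\in C_c$, then the limits are $\xi(f)$ for a random Radon measure $\xi$. Moreover, $\xi_n(h_nf)\to\xi(hf)$ in probability whenever random continuous functions $h_n$ converge to $h$ locally uniformly, almost surely.

To see this, pass to subsequences along which $\xi_n(f)$ converges almost surely for a countable dense family of $f$.

## 2. The stationary field

Take a radial, nonnegative $\theta\in C_c^\infty(\mathbb R^2)$ with $\int\theta^2=1$, and put $k=\theta*\theta$. Then $k$ is smooth, radial and compactly supported, with $0\le k\le k(0)=1$ and $\nabla k(0)=0$. Given a white noise $W$ on $\mathbb R\times\mathbb R^2$, set
$$
X_t(x)=\int_0^t\!\!\int e^s\,\theta\big(e^s(x-u)\big)\,W(ds,du),\qquad t\ge0 .
$$
By Kolmogorov's criterion we may take $X$ and $\nabla X$ jointly continuous. The processes $X_\cdot(x)$ are standard Brownian motions in a common filtration, and
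$$
d\langle X(x),X(y)\rangle_t=k\big(e^t(x-y)\big)\,dt. \tag{2}
$$
Omitting the argument $x$, write
$$
Y_t=2t-X_t,\qquad m_t^{(\gamma)}=e^{\gamma X_t-\gamma^2t/2},\qquad m_t=m_t^{(2)}=e^{2t-2Y_t}.
$$
For every real $\varepsilon$,
$$
m_t^{(2-\varepsilon)}=e^{\varepsilon Y_t-\varepsilon^2t/2}\,m_t. \tag{3}
$$
The measures $M_t^\gamma=m_t^{(\gamma)}dx$ form a nonnegative martingale. They therefore converge vaguely, almost surely, to a measure $M^\gamma$.

Fix a closed square $U$ of side at least $1$. For $a\ge1$, define the stopping times
$$
\tau_a(x)=\inf\{t:Y_t(x)=-a\},\qquad T_a=\inf\{t:\min_UY_t=-a\}.
$$
Then $0<T_a\le\tau_a(x)$ for $x\in U$. Constants $C$ may depend on $k$, $\rho$ and $U$. Constants $C_a$ may also depend on $a$.

### The estimate

**Lemma 3.** *Let $w(y)=e^{|y|-2y}$, and let $B$ be a standard Brownian motion. At every point $x$,*
$$
\mathbb E\big[e^{|Y_t|}e^{-2t}m_t^2;\ \tau_a>t\big]
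=\mathbb E\big[w(B_t);\ \min_{[0,t]}B>-a\big]\le 3ae^{3a}(1+t)^{-3/2}.
$$

*Proof.* We have $e^{-2t}m_t^2=e^{-2Y_t}m_t$. By Girsanov's theorem, $(Y_s)_{s\le t}$ is a standard Brownian motion under $m_t\,d\mathbb P$. This gives the equality.

By the reflection principle, the density at $y>-a$ of Brownian motion killed at $-a$ is
$$
\frac{e^{-y^2/2t}}{\sqrt{2\pi t}}\Big(1-e^{-2a(y+a)/t}\Big)\le a(y+a)\,t^{-3/2}.
$$
For such $y$ we have $w(y)\le e^{3a}e^{-(y+a)}$. So the expectation is at most $e^{3a}\min(1,at^{-3/2})$, which gives the bound. ∎

### The barrier is rarely hit

**Lemma 4.** $\mathbb P(T_a<\infty)\le Cae^{-a}$.

*Proof.* Let $S_t=\max_Ue^{-4Y_t}$. On the unit square, Sobolev's inequality gives $\max|F|^4\le C\int(|F|^4+|\nabla F|^4)$. Rescale it to squares of side $e^{-t}$ inside $U$, and take $F=e^{-Y_t}$. This gives
$$
S_t\le Ce^{2t}\int_Ue^{-4Y_t}\big(1+|e^{-t}\nabla X_t|^4\big)\,dx .
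$$
By (2), the Gaussian vector $e^{-t}\nabla X_t(x)$ has bounded variance. It is independent of the whole path $X_\cdot(x)$, because $\nabla k(0)=0$.

Each $e^{-4Y_t(x)}=m^{(4)}_t(x)$ is a martingale, so $S$ is a continuous submartingale. It equals $e^{4a}$ at time $T_a$. By optional stopping, for $n=0,1,2,\dots$,
$$
\begin{aligned}
e^{4a}\,\mathbb P(n<T_a\le n+1)&\le\mathbb E[S_{n+1};\,T_a>n]\\
&\le Ce^{2n}\int_U\mathbb E[e^{-4Y_{n+1}};\,\tau_a>n]\,dx\\
&=Ce^{2n}\int_U\mathbb E[e^{-4Y_n};\,\tau_a>n]\,dx .
\end{aligned}
$$
Since $e^{2n}e^{-4Y_n}=e^{-2n}m_n^2$, Lemma 3 bounds the last line by $Cae^{3a}(1+n)^{-3/2}$. Now sum over $n$. ∎

### The Itô isometry

**Lemma 5.** *Let $g(t,y)$ be continuous, with $e^{-|y|/2}g(t,y)$ bounded. Suppose that*
$$
u_t(x)=\int_0^tg\big(s,Y_s(x)\big)\,m_s(x)\,dX_s(x)
$$
*is jointly continuous. For continuous $f$ supported in $U$, the process $N_t=\int fu_t\,dx$ is a martingale, and*
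$$
\mathbb E\sup_{t\le T_a}N_t^2\le C\int_0^\infty\!\!\int f^2\;\mathbb E\big[g(t,Y_t)^2e^{-2t}m_t^2;\ \tau_a>t\big]\,dx\,dt. \tag{4}
$$

*Proof.* Put $\phi_t=f\,g(t,Y_t)\,m_t$. On bounded time intervals all moments are bounded uniformly in $x$. So Fubini's theorem and (2) show that $N$ is a martingale with
$$
\frac{d\langle N\rangle_t}{dt}=\iint\phi_t(x)\phi_t(y)\,k\big(e^t(x-y)\big)\,dx\,dy\le\|k\|_1\,e^{-2t}\int\phi_t^2\,dx .
$$
The inequality uses $2\phi(x)\phi(y)\le\phi(x)^2+\phi(y)^2$. Conclude with Doob's $L^2$ inequality and $T_a\le\tau_a(x)$. ∎

### Exchanging the limits

For $0<\varepsilon\le1/4$ define, using (3),
$$
z_t^\varepsilon=\frac{m_t^{(2-\varepsilon)}-m_t^{(2+\varepsilon)}}{2\varepsilon}
=\frac{\sinh(\varepsilon Y_t)}{\varepsilon}\,e^{-\varepsilon^2t/2}\,m_t,\qquad z_t^0=Y_tm_t .
$$
Put $Z_t^\varepsilon(f)=\int fz_t^\varepsilon\,dx$. Thus $Z^0$ is the derivative martingale.

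**Proposition 6.** *There is a random Radon measure $M'$ such that, for each $f\in C_c(\mathbb R^2)$, $Z_t^0(f)\to M'(f)$ almost surely. Put*
$$
\nu^\gamma=\frac{M^\gamma}{2-\gamma}\quad(\gamma<2),\qquad \nu^2=2M'.
$$
*Then $\nu^\gamma(f)\to\nu^2(f)$ in probability as $\gamma\uparrow2$. Moreover, for $\gamma\in[7/4,2]$ and every open $A\subset U$, of area $|A|$,*
$$
\mathbb E[\nu^\gamma(A);\,T_a=\infty]\le C_a|A|^{1/2}. \tag{5}
$$

*Proof.* Choose $U$ containing the support of $f$. We have $z_0^\varepsilon=0$. Itô's formula gives $dz_t^\varepsilon=g_\varepsilon(t,Y_t)\,m_t\,dX_t$, where
$$
g_\varepsilon(t,y)=e^{-\varepsilon^2t/2}\Big(\frac{2\sinh\varepsilon y}{\varepsilon}-\cosh\varepsilon y\Big),\qquad g_0(t,y)=2y-1 .
$$
As $\varepsilon\to0$, we have $g_\varepsilon\to g_0$ pointwise. Also,
$$
|g_\varepsilon(t,y)|\le(2|y|+1)e^{|y|/4}\le8e^{|y|/2}\qquad(0\le\varepsilon\le1/4).
$$
By Lemma 3, the function $f^2e^{|Y_t|}e^{-2t}m_t^2\mathbf 1_{\tau_a>t}$ is integrable for $dt\,dx\,d\mathbb P$. Apply (4) with $g=g_\varepsilon$, and then with $g=g_\varepsilon-g_0$ and dominated convergence. We obtain
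$$
\mathbb E\sup_{t\le T_a}Z_t^\varepsilon(f)^2\le C_a\|f\|_2^2,\qquad
\lim_{\varepsilon\to0}\ \mathbb E\sup_{t\le T_a}\big|Z_t^\varepsilon(f)-Z_t^0(f)\big|^2=0. \tag{6}
$$
By the first bound, the stopped martingales converge. Letting $a\to\infty$ and using Lemma 4, we see that each $Z_t^\varepsilon(f)$ has an almost sure limit $Z_\infty^\varepsilon(f)$. The second statement in (6) and Lemma 4 then give $Z_\infty^\varepsilon(f)\to Z_\infty^0(f)$ in probability.

On $\{T_a=\infty\}$, identity (3) gives, simultaneously for all $\varepsilon>0$,
$$
M_t^{2+\varepsilon}(U)\le e^{\varepsilon a-\varepsilon^2t/2}\int_Um_t\,dx\xrightarrow[t\to\infty]{}0. \tag{7}
$$
Here we used that the nonnegative martingale $\int_Um_t\,dx$ is almost surely bounded. Hence
$$
\frac{M^{2-\varepsilon}(f)}{2\varepsilon}=Z^\varepsilon_\infty(f)\longrightarrow Z_\infty^0(f)\qquad\text{in probability as }\varepsilon\to0.
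$$
By (F), the limit is $M'(f)$ for a random Radon measure $M'$. Finally, (5) follows from the first bound in (6) and the Cauchy–Schwarz inequality, on letting $0\le f\uparrow\mathbf 1_A$. ∎

## 3. Proof of Theorem 1

**Coupling.** The random distribution $X=\lim_tX_t$ has covariance $K(x-y)$, where $K(x)=\int_0^\infty k(e^sx)\,ds$. Since $k$ is radial, the substitution $s\mapsto s-\log|x|$ gives
$$
K(x)=\log\frac1{|x|}+c_k+q(x),\qquad q(x)=\int_{-\infty}^0\big(1-k(e^sx)\big)\,ds=O(|x|^2), \tag{8}
$$
for a constant $c_k$. Add the large scales by setting
$$
L(x)=\int_{-\infty}^0\!\int e^s\big[\theta(e^s(x-u))-\theta(e^su)\big]\,W(ds,du).
$$
This field is independent of $X$ and has covariance $q(x)+q(y)-q(x-y)$. In particular, it has a continuous version on $\mathbb C$. On test functions of mean zero, $X+L$ has covariance $\log(1/|x-y|)$. So $X+L$ is a whole-plane GFF modulo constants.

We now use the Markov property. Modulo constants, a whole-plane GFF restricted to $D$ is the sum of a zero-boundary GFF $\Gamma$ and an independent centred Gaussian harmonic function $H$. (Here $\Gamma$ is the orthogonal projection onto the closure of $C_c^\infty(D)$ in the Dirichlet space. The remainder is independent of $\Gamma$ and has zero Laplacian in $D$. See [S, §2.6] and [MS, §2.2].)

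Normalise $H$ to vanish at a fixed point of $D$, and absorb the remaining random constant into $L$. Then
$$
\Gamma=X+L-H\ \text{ on }D,\qquad(\Gamma,H)\overset{\text{law}}=(\Gamma,-H). \tag{9}
$$
The measures (1) are functions of $\Gamma$, so we may work in this coupling.

**The interior.** Put $\lambda^\gamma=\mu^\gamma/(2-\gamma)$ for $\gamma<2$, and $\lambda^2=2\mu'$. Mollifier and martingale approximations define the same measures (Lemma 7 in the appendix). So there is a deterministic constant $c$ such that
$$
\lambda^\gamma=e^{\gamma(L-H)+c\gamma^2/2}\,\nu^\gamma\quad\text{on }D,\qquad\gamma\in[7/4,2]. \tag{10}
$$
The densities in (10) converge locally uniformly in $D$ as $\gamma\uparrow2$. By Proposition 6 and (F), $\lambda^\gamma(f)\to\lambda^2(f)$ in probability for every $f\in C_c(D)$.

**The boundary.** Let $A\subset D\cap U$ be open. By (9), the variables $\lambda^\gamma(A\cap\{H\ge0\})$ and $\lambda^\gamma(A\cap\{H\le0\})$ have the same law. By (10), the first is at most $R\,\nu^\gamma(A)$, where $R=\exp(2\max_U|L|+2|c|)<\infty$. So (5) gives, for all $\eta,r>0$ and $\gamma\in[7/4,2]$,
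$$
\begin{aligned}
\mathbb P\big(\lambda^\gamma(A)>2\eta\big)&\le2\,\mathbb P\big(R\,\nu^\gamma(A)>\eta\big)\\
&\le2\,\mathbb P(T_a<\infty)+2\,\mathbb P(R>r)+\frac{2rC_a}{\eta}|A|^{1/2}.
\end{aligned}\tag{11}
$$
Choosing $a$ and $r$ large shows two things. First, $\lambda^\gamma(A)$ is almost surely finite. Second, $\lambda^\gamma(A)\to0$ in probability as $|A|\to0$, uniformly in $\gamma\in[7/4,2]$.

Now let $f$ be as in Theorem 1, and choose $U$ so that $f$ vanishes outside its interior $U^\circ$. Take compact sets $K_n\uparrow D$ and functions $\chi_n\in C_c(D)$ with $\mathbf 1_{K_n}\le\chi_n\le1$. The open sets $A_n=(D\cap U^\circ)\setminus K_n$ are bounded and decrease to the empty set, so $|A_n|\to0$. Moreover,
$$
|\lambda^\gamma(f)-\lambda^\gamma(f\chi_n)|\le\|f\|_\infty\,\lambda^\gamma(A_n). \tag{12}
$$
The right side tends to $0$ in probability, uniformly in $\gamma\in[7/4,2]$. For each $n$, we already know that $\lambda^\gamma(f\chi_n)\to\lambda^2(f\chi_n)$ in probability. Hence $\lambda^\gamma(f)\to\lambda^2(f)$ in probability. ∎

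## 4. Proof of Theorem 2

Let $f$ be continuous and supported in $U$, and let $0<\varepsilon\le1/4$. Itô's formula gives $d(\partial_\varepsilon z_t^\varepsilon)=\partial_\varepsilon g_\varepsilon(t,Y_t)\,m_t\,dX_t$. Writing $\sinh(\varepsilon y)/\varepsilon=\int_0^y\cosh(\varepsilon r)\,dr$, we find
$$
|\partial_\varepsilon g_\varepsilon(t,y)|\le C\big(1+\varepsilon te^{-\varepsilon^2t/2}\big)e^{|y|/2}.
$$
Put $\Lambda(\varepsilon)=\sup_{t\le T_a}|\partial_\varepsilon Z_t^\varepsilon(f)|$. Lemmas 3 and 5 give
$$
\mathbb E\Lambda(\varepsilon)^2\le C_a\|f\|_2^2\int_0^\infty\frac{1+\varepsilon^2t^2e^{-\varepsilon^2t}}{(1+t)^{3/2}}\,dt\le\frac{C_a\|f\|_2^2}{\varepsilon}.
$$
Since $\varepsilon^{-1/2}$ is integrable at $0$,
$$
\mathbb E\int_0^{1/4}\Lambda(\varepsilon)\,d\varepsilon\le C_a\|f\|_2 . \tag{13}
$$
So, almost surely on $\{T_a=\infty\}$, the functions $\varepsilon\mapsto Z_t^\varepsilon(f)$, $t\ge0$, are equicontinuous on $[0,1/4]$. They converge at rational points as $t\to\infty$. Hence they converge uniformly to a continuous limit.

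Apply this to a countable dense family of test functions, and use (7) and Lemma 4. Almost surely, the vague limits $M^\gamma$ then exist for all $\gamma\in[7/4,2)$ at once, and $\gamma\mapsto\nu^\gamma$ is vaguely continuous on the closed interval $[7/4,2]$. By (6) and (13), the bound (5) holds with $\sup_\gamma\nu^\gamma(A)$ in place of $\nu^\gamma(A)$.

Use (10) to define versions of all the $\lambda^\gamma$. This family is vaguely continuous. It is therefore determined by its values at rational $\gamma$, so it is a function of $\Gamma$. The proof of (11) now applies to $\sup_\gamma\lambda^\gamma(A)$.

Thus $\sup_\gamma\lambda^\gamma(A_n)\to0$ in probability, and almost surely by monotonicity. This holds simultaneously for a sequence of squares $U$ exhausting the plane. By (12), for every $f$ as in Theorem 1, the function $\gamma\mapsto\lambda^\gamma(f)$ is a uniform limit of continuous functions on $[7/4,2]$. It is therefore continuous, including at $\gamma=2$. ∎

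## Appendix. The two definitions of the measures agree

The following identification is known; see [B] for $\gamma<2$, and [P1, JSW] for the critical case. It concerns each fixed $\gamma$ separately. We include a proof because Lemma 3 gives a short one.

**Lemma 7.** *There is a constant $c=c(k,\rho)$ with the following property. Suppose that $\Gamma=X+V$ on $D$, where $V$ is a random continuous function, not necessarily independent of $X$. Then the limits (1) exist for $\gamma\in[7/4,2)$ and in the critical case, and*
$$
\mu^\gamma=e^{\gamma V+c\gamma^2/2}M^\gamma,\qquad\mu'=e^{2V+2c}M'\qquad\text{on }D.
$$

*Proof.* Let $0<\delta<1$ and $\ell=\log(1/\delta)$. Tildes denote objects that depend on $\delta$. For $t\in[0,\infty]$, put $\tilde X_t(x)=\int X_t(x+\delta u)\rho(u)\,du$, with $X_\infty=X$. Then $d\langle\tilde X(x),\tilde X(y)\rangle_t=\tilde k_t(x-y)\,dt$, where
$$
\tilde k_t(x)=\iint k\big(e^t(x+\delta u-\delta u')\big)\rho(u)\rho(u')\,du\,du',\qquad\|\tilde k_t\|_1=e^{-2t}\|k\|_1 .
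$$
Let $v(t)=\int_0^t\tilde k_s(0)\,ds$ be the variance of $\tilde X_t(x)$. Since $k$ is Lipschitz, $0\le1-\tilde k_s(0)\le Ce^{s-\ell}$. Since $\rho$ is bounded, $\tilde k_s(0)\le Ce^{2(\ell-s)}$. Hence
$$
|v(t)-t\wedge\ell|\le C_0\qquad\text{for all }t,\delta.
$$
By (8), $c_\delta:=v(\infty)-\ell$ converges to a constant $c$ as $\delta\to0$. Define
$$
\tilde Y_t=2v(t)-\tilde X_t,\qquad\tilde m_t^{(\gamma)}=e^{\gamma\tilde X_t-\gamma^2v(t)/2},\qquad\tilde m_t=\tilde m_t^{(2)}.
$$

*Step 1: the one-point bound.* Fix $f\in C_c(\mathbb R^2)$, and let $U$ contain the $1$-neighbourhood of its support. Let $x\in\operatorname{supp}f$ and $a'=a+2C_0$. On $\{T_a>t\wedge\ell\}$, averaging the barrier gives $\tilde Y_s(x)>-a'$ for $s\le t\wedge\ell$.

Under $\tilde m_t(x)\,d\mathbb P$, the process $(\tilde Y_s(x))_{s\le t}$ has the law of $(B_{v(s)})_{s\le t}$. Also $w(y+y')\le w(y)w(y')$, and $v(t)-v(t\wedge\ell)\le2C_0$. Independence of increments and Lemma 3 at time $v(t\wedge\ell)$ therefore give
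$$
\mathbb E\big[w(\tilde Y_t)\tilde m_t;\ T_a>t\wedge\ell\big]\le C_a(1+t\wedge\ell)^{-3/2},\qquad t\in[0,\infty]. \tag{14}
$$
In the same way, $\mathbb E[\tilde m_\infty;T_a>\ell]\le\mathbb P(\min_{[0,v(\ell)]}B>-a')\to0$ as $\delta\to0$. The negative part of $y$ satisfies $y^-\le w(y)$. So Lemma 4 yields
$$
\int|f|\,(1+\tilde Y_\infty^-)\,\tilde m_\infty\,dx\longrightarrow0\quad\text{in probability}. \tag{15}
$$

*Step 2: convergence for $X$.* Let $\tilde N_t$ be either $\int f\tilde m_t^{(\gamma)}dx$ or $\int f\tilde Y_t\tilde m_t\,dx$. Correspondingly, let $N_t$ be $M_t^\gamma(f)$ or $Z_t^0(f)$.

In both cases $\tilde N$ is a martingale on $[0,\infty]$. The Itô integrand of its density is $\gamma\tilde m_t^{(\gamma)}$ or $(2\tilde Y_t-1)\tilde m_t$, and both are bounded in absolute value by $8e^{|\tilde Y_t|/2}\tilde m_t$. As in Lemma 5,
$$
\frac{d\langle\tilde N\rangle_t}{dt}\le Ce^{-2t}\int f^2e^{|\tilde Y_t|}\tilde m_t^2\,dx=Ce^{2v(t)-2t}\int f^2\,w(\tilde Y_t)\,\tilde m_t\,dx .
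$$
By (14), for $s\le\ell$,
$$
\mathbb E\big[(\tilde N_\infty-\tilde N_s)^2;\,T_a=\infty\big]\le C_a\|f\|_2^2\int_s^\infty\frac{e^{-2(t-\ell)^+}}{(1+t\wedge\ell)^{3/2}}\,dt\le\frac{C_a\|f\|_2^2}{\sqrt{1+s}} .
$$
For fixed $s$, continuity of $X_s$ gives $\tilde N_s\to N_s$ as $\delta\to0$. Let $\delta\to0$, then $s\to\infty$, then $a\to\infty$. This shows that $\tilde N_\infty\to N_\infty$ in probability. Together with (15), we obtain, vaguely in probability,
$$
\tilde m_\infty^{(\gamma)}dx\to M^\gamma,\qquad\tilde Y_\infty^+\tilde m_\infty\,dx\to M'. \tag{16}
$$

*Step 3: adding $V$.* The mollifications $V_\delta$ converge to $V$ locally uniformly in $D$. On any compact subset of $D$, for small $\delta$, the two densities in (1) are exactly
$$
e^{\gamma V_\delta+c_\delta\gamma^2/2}\,\tilde m_\infty^{(\gamma)}
\qquad\text{and}\qquad
e^{2V_\delta+2c_\delta}\big(\tilde Y_\infty^+-\tilde Y_\infty^--V_\delta-2c_\delta\big)\,\tilde m_\infty .
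$$
The lemma follows from (15), (16) and (F). ∎
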